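\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of Mosco convergence]{A short proof of the Mosco convergence of nonlocal to local quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

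\begin{abstract}
We give an elementary proof of the theorem of Foghem, Kassmann and Voigt that nonlocal quadratic forms on a bounded Lipschitz domain converge in the sense of Mosco to a form of gradient type. The lower bound comes from the inequality $a^2\ge 2ab-b^2$, applied to a difference of the function and a test vector field. The upper bound is a first order Taylor expansion in $L^2$. No compactness theorem, mollification or density theorem for nonlocal spaces is needed. Independently, we give a short proof of the density theorem of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

Nonlocal energies whose kernels concentrate near the diagonal approximate the Dirichlet integral. The model result is due to Bourgain, Brezis and Mironescu \cite{BBM01}: if $\Omega\subset\R^d$ is a bounded Lipschitz domain and $u\in H^1(\Omega)$, then
\begin{equation}\label{eq:bbm}
(2-\alpha)\int_\Omega\int_\Omega\frac{(u(x)-u(y))^2}{|x-y|^{d+\alpha}}\dd x\dd y\longrightarrow \frac{|\mathbb S^{d-1}|}{d}\int_\Omega|\nabla u|^2\dd x\qquad\text{as }\alpha\to2^- .
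\end{equation}
To pass to the limit in variational problems one must let $u$ vary with $\alpha$. The appropriate notion is Mosco convergence \cite{Mos94}, see Definition~\ref{def:mosco}. Foghem, Kassmann and Voigt \cite{FKV20} established it for a class of kernels that may be singular, bounded or anisotropic. The aim of this note is a simpler proof of their main result, Theorem~\ref{thm:mosco} below.

\medskip

We begin with the function spaces. Throughout, $\Omega\subset\R^d$ is open and bounded, $d\ge1$, and $B_r$ is the ball of radius $r$ about the origin. Let $\nu:\R^d\setminus\{0\}\to[0,\infty)$ be even and measurable with $\int(1\wedge|h|^2)\nu(h)\dd h<\infty$. Set
\begin{align*}
H_\nu(\Omega)&=\Big\{u\in L^2(\Omega):\iint_{\Omega\times\Omega}(u(x)-u(y))^2\nu(x-y)\dd x\dd y<\infty\Big\},\\
V_\nu(\Omega|\R^d)&=\big\{u:\R^d\to\R\text{ measurable}:[u]_\nu<\infty\big\},
\end{align*}
where
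\[
[u]_\nu^2=\iint_{(\Omega^c\times\Omega^c)^c}(u(x)-u(y))^2\nu(x-y)\dd x\dd y .
\]
The proof in \cite{FKV20} makes use of the following density result, shown there for Lipschitz boundaries and radial, almost decreasing $\nu$. We do not need it for Theorem~\ref{thm:mosco}. We include a short proof because the result is of independent interest.

\begin{theorem}[cf. {\cite[Theorem 1.1]{FKV20}}]\label{thm:density}
Assume that $\Omega$ has a continuous boundary, i.e., near each boundary point and in suitable coordinates it is the region above the graph of a continuous function. Let $G=\Omega$ or $G=\R^d$. For every $u\in V_\nu(\Omega|\R^d)$ with $u|_G\in L^2(G)$ there are $v_n\in C_c^\infty(\R^d)$ such that $\|v_n-u\|_{L^2(G)}+[v_n-u]_\nu\to0$.
\end{theorem}

Next we describe the kernels and the forms. The setting is that of \cite{FKV20}.

\begin{definition}\label{def:nu}
Let $(\rho_\eps)_{0<\eps<2}$ be radial functions on $\R^d$ with
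\[
\rho_\eps\ge0,\qquad\int_{\R^d}\rho_\eps\dd h=1,\qquad\lim_{\eps\to0^+}\int_{|h|>\delta}\rho_\eps\dd h=0\quad\text{for all }\delta>0 .
\]
For $\alpha\in(0,2)$ we put $\nu^\alpha(h)=|h|^{-2}\rho_{2-\alpha}(h)$.
\end{definition}

In \cite{FKV20} the functions $\nu^\alpha$ are also required to be almost decreasing. This will play no role here. Let $J^\alpha:\R^d\times\R^d\setminus\operatorname{diag}\to[0,\infty]$, $0<\alpha<2$, be symmetric measurable kernels subject to three conditions.
\begin{itemize}
\item[(E)] For some $\Lambda\ge1$, all $\alpha$ and all $x,y$ with $0<|x-y|\le1$,
\[\Lambda^{-1}\nu^\alpha(x-y)\le J^\alpha(x,y)\le\Lambda\nu^\alpha(x-y).\]
\item[(L)] For all $\delta>0$, $\ \lim_{\alpha\to2^-}\sup_{x\in\R^d}\int_{|h|>\delta}J^\alpha(x,x+h)\dd h=0$.
\item[(I)] For all $\alpha$, $x\ne y$ and $h$, $\ J^\alpha(x+h,y+h)=J^\alpha(x,y)$.
\end{itemize}
The two nonlocal forms, with values in $[0,\infty]$, are
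\begin{align*}
\cE^\alpha_\Omega(u,u)&=\iint_{\Omega\times\Omega}(u(y)-u(x))^2J^\alpha(x,y)\dd x\dd y,\\
\cE^\alpha(u,u)&=\iint_{(\Omega^c\times\Omega^c)^c}(u(y)-u(x))^2J^\alpha(x,y)\dd x\dd y .
\end{align*}
The limit form is determined by the symmetric matrix $A=(a_{ij})$ with entries
\begin{equation}\label{eq:A}
a_{ij}=\lim_{\alpha\to2^-}\int_{B_\delta}h_ih_j\,J^\alpha(x,x+h)\dd h .
\end{equation}
As in \cite{FKV20}, the existence of this limit is part of the hypotheses. It does not depend on $\delta>0$ by (L), nor on $x$ by (I). We set
\[
\cE^A(u,u)=\int_\Omega\langle A\nabla u,\nabla u\rangle\dd x\quad\text{if }u\in H^1(\Omega),\qquad \cE^A(u,u)=\infty\quad\text{otherwise}.
\]

\begin{theorem}[{\cite[Theorem 1.6]{FKV20}}]\label{thm:mosco}
Let $\Omega\subset\R^d$ be open and bounded with Lipschitz boundary, and let \textup{(E)}, \textup{(L)} and \textup{(I)} hold. Then, as $\alpha\to2^-$, each of the families $(\cE^\alpha_\Omega,H_{\nu^\alpha}(\Omega))$ and $(\cE^\alpha,V_{\nu^\alpha}(\Omega|\R^d))$ converges to $(\cE^A,H^1(\Omega))$ in the Mosco sense in $L^2(\Omega)$.
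\end{theorem}

Here is the idea. We estimate the energy for one increment $h$ at a time, and only then integrate against the kernel. For the lower bound we take $a=u(x+h)-u(x)$ and $b=h\cdot\Phi(x)$ in $a^2\ge2ab-b^2$, where $\Phi\in C_c^\infty(\Omega;\R^d)$. The resulting bound is affine in $u$, so it passes to weak limits. It does not see the boundary, because $\Phi$ has compact support. Letting $\Phi$ tend to $\nabla u$ gives exactly $\cE^A(u,u)$. Beyond basic facts about $L^2$ and weak derivatives, the only result we quote is the classical extension theorem \cite[Chapter VI, Theorem 5]{Ste70}:
\begin{equation}\label{eq:ext}
\text{if $\partial\Omega$ is Lipschitz, then every $u\in H^1(\Omega)$ is the restriction of some $v\in H^1(\R^d)$.}
\end{equation}

\medskip

Let us compare this with earlier proofs. In \cite{FKV20} the upper bound combines a version of \eqref{eq:bbm}, a separate estimate on $\Omega\times\Omega^c$ and Theorem~\ref{thm:density}. For the lower bound, the compactness theorems of \cite{BBM01,Pon04a} first turn weak convergence into strong convergence and show that the limit lies in $H^1(\Omega)$. Then, following \cite{Bre02,Pon04b}, one mollifies, uses Jensen's inequality, applies the version of \eqref{eq:bbm} on subdomains, and removes the mollification. This scheme is still in use, see \cite[Appendix B]{CH26}. One can shorten it by noting that mollification already improves weak convergence, but the auxiliary functions, the subdomains and the convergence theorem on them remain. In our proof a single inequality replaces all these steps. It yields both $u\in H^1(\Omega)$ and the sharp constant, and \eqref{eq:bbm} becomes a consequence. On the whole space, sharp conditions on the kernels for pointwise convergence and for $\Gamma$-convergence in the strong topology are obtained in \cite{DDP23,GS25,LZ26}. For convergence of solutions on domains see \cite{Fog20,Fog26}.

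\medskip

The ingredients of our argument have precedents. Moving a difference onto a test function in order to prove Sobolev regularity, with a constant that is not sharp, goes back to \cite{BBM01}. Duality is also the basic tool for nonlocal gradients \cite{MS15,BM23}, and it gives $\Gamma$-liminf inequalities for functionals of nonlocal derivatives, see \cite{MS15,LPSS15}. Our lower bound applies this idea directly to the double integral. Completing the square is what produces the exact anisotropic limit. Estimates for a fixed increment are used in \cite{GS25}, and the limit in Proposition~\ref{prop:upper} is known for radial kernels and extension domains \cite{Fog23}. The proof of Theorem~\ref{thm:density} is the classical argument for Sobolev spaces on domains with the segment property \cite[Theorem 3.22]{AF03}. Shifted mollifiers were used for nonlocal spaces in \cite{FSV15,BGPR17,FKV20}. The simplification here is that the convergence reduces to the continuity of translations in $L^2(\R^{2d})$.

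\medskip

Section~\ref{sec:density} contains the proof of Theorem~\ref{thm:density}. Section~\ref{sec:proof} contains the complete proof of Theorem~\ref{thm:mosco} and can be read first. Section~\ref{sec:examples} gives two examples.

\section{Density of smooth functions}\label{sec:density}

Put $Du(x,h)=(u(x+h)-u(x))\sqrt{\nu(h)}$ and $|u|_S=\|Du\|_{L^2(S\times\R^d)}$ for $S\subset\R^d$. Since $\nu$ is even, $|u|_\Omega^2\le[u]_\nu^2\le2|u|_\Omega^2$, so we may work with $|\cdot|_\Omega$. If $\xi$ is bounded and Lipschitz, then $D(\xi w)(x,h)=\xi(x)Dw(x,h)+w(x+h)D\xi(x,h)$ and $|D\xi(x,h)|^2\le C(1\wedge|h|^2)\nu(h)$. Hence
\begin{equation}\label{eq:product}
|\xi w|_\Omega\le\|\xi\|_\infty\,|w|_{\Omega\cap\supp\xi}+C(\xi,\nu)\|w\|_{L^2(\R^d)} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
\textbf{Step 1: $G=\R^d$.} For every point of $\overline\Omega$ there are an open neighbourhood $O$ and a vector $p$ such that $(\overline\Omega\cap O)+tp\subset\Omega$ for $0<t\le1$. At interior points take $O=\Omega$ and $p=0$. At boundary points take a small ball and a short vertical vector in the coordinates of the graph. Choose $\xi_1,\dots,\xi_N\in C_c^\infty(\R^d)$, each supported in such a set $O_i$ with vector $p_i$, so that $\xi_0=1-\sum_{i=1}^N\xi_i$ vanishes near $\overline\Omega$.

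Let $1\le i\le N$ and $K_i=\overline\Omega\cap\supp\xi_i$. The compact set $K_i+p_i/n$ lies in $\Omega$. So there is a ball $Q_{i,n}$ with centre $p_i/n$ and radius at most $1/n$ such that $K_i+Q_{i,n}\subset\Omega$. Take $0\le\eta_{i,n}\in C_c^\infty(Q_{i,n})$ with integral one and set
\[
u_{i,n}(x)=\int u(x+z)\eta_{i,n}(z)\dd z .
\]
These functions are smooth and tend to $u$ in $L^2(\R^d)$. The function $U=\one_{\Omega\times\R^d}Du$ belongs to $L^2(\R^{2d})$, and for $x\in\Omega\cap K_i$,
\[
D(u_{i,n}-u)(x,h)=\int\big(U(x+z,h)-U(x,h)\big)\eta_{i,n}(z)\dd z .
\]
By Minkowski's inequality and the continuity of translations,
\[
|u_{i,n}-u|_{\Omega\cap K_i}\le\sup_{z\in Q_{i,n}}\|U(\cdot+z,\cdot)-U\|_{L^2(\R^{2d})}\longrightarrow0 .
\]
Let $u_{0,n}\in C_c^\infty(\R^d)$ tend to $u$ in $L^2(\R^d)$, and put $v_n=\sum_{i=0}^N\xi_iu_{i,n}\in C_c^\infty(\R^d)$. Then $v_n-u=\sum_{i=0}^N\xi_i(u_{i,n}-u)$ tends to zero in $L^2(\R^d)$. By \eqref{eq:product} and $\Omega\cap\supp\xi_0=\emptyset$, also $|v_n-u|_\Omega\to0$.

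\smallskip

\textbf{Step 2: $G=\Omega$.} By Step 1 it suffices to approximate $u$ by elements of $V_\nu(\Omega|\R^d)\cap L^2(\R^d)$. The truncations $u_m=(-m)\vee(u\wedge m)$ satisfy $|u-u_m|\le|u|$ and $|D(u-u_m)|\le|Du|$. By dominated convergence we may therefore assume that $u$ is bounded. If $\Omega\subset B_r$ and $R>r$, then $u\one_{B_R}\in L^2(\R^d)$ agrees with $u$ on $\Omega$, and
\[
|u-u\one_{B_R}|_\Omega^2\le\|u\|_\infty^2\,|\Omega|\int_{|h|>R-r}\nu(h)\dd h\longrightarrow0\qquad\text{as }R\to\infty.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:mosco}}\label{sec:proof}

\begin{definition}[Mosco convergence]\label{def:mosco}
A family of forms $(\mathcal F^\alpha,\mathcal D^\alpha)$ converges to $(\cE^A,H^1(\Omega))$ in the Mosco sense in $L^2(\Omega)$ if the following holds for every sequence $\alpha_n\to2^-$ and every $u\in L^2(\Omega)$.

\smallskip
\noindent\textbf{Limsup:} There are $u_n\in\mathcal D^{\alpha_n}$ with $u_n\to u$ in $L^2(\Omega)$ and $\limsup_n\mathcal F^{\alpha_n}(u_n,u_n)\le\cE^A(u,u)$.

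\smallskip
\noindent\textbf{Liminf:} If $u_n\in\mathcal D^{\alpha_n}$ and $u_n\rightharpoonup u$ in $L^2(\Omega)$, then $\liminf_n\mathcal F^{\alpha_n}(u_n,u_n)\ge\cE^A(u,u)$.

\smallskip
\noindent For functions defined on $\R^d$, convergence in $L^2(\Omega)$ refers to their restrictions.
\end{definition}

Write $k_\alpha(h)=J^\alpha(0,h)$ and $\Delta_hu(x)=u(x+h)-u(x)$. By (I) and the substitution $y=x+h$,
\begin{equation}\label{eq:forms}
\begin{split}
\cE^\alpha_\Omega(u,u)&=\int_{\R^d}\|\Delta_hu\|^2_{L^2(\Omega\cap(\Omega-h))}\,k_\alpha(h)\dd h,\\
\cE^\alpha(u,u)&=\int_{\R^d}\|\Delta_hu\|^2_{L^2(\Omega\cup(\Omega-h))}\,k_\alpha(h)\dd h .
\end{split}
\end{equation}
Condition (E) and the radial symmetry of $\rho_{2-\alpha}$ give, for $\xi\in\R^d$,
\begin{equation}\label{eq:moments}
\int_{B_1}|h|^2k_\alpha(h)\dd h\le\Lambda,\qquad
\int_{B_1}(\xi\cdot h)^2k_\alpha(h)\dd h\ge\frac{|\xi|^2}{d\Lambda}\int_{B_1}\rho_{2-\alpha}\dd h\longrightarrow\frac{|\xi|^2}{d\Lambda}.
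\end{equation}
In particular, $A$ is positive definite. We first record how the kernels act in the limit.

\begin{lemma}\label{lem:average}
Let $f:\R^d\to\R$ be bounded and measurable, with $f(h)=\sum_{i,j}m_{ij}h_ih_j+o(|h|^2)$ as $h\to0$. Then $\int_{\R^d}fk_\alpha\dd h\to\sum_{i,j}m_{ij}a_{ij}$ as $\alpha\to2^-$.
\end{lemma}

\begin{proof}
Given $\eps>0$, choose $\delta\in(0,1)$ such that the remainder is at most $\eps|h|^2$ in absolute value on $B_\delta$. By \eqref{eq:moments},
\[
\Big|\int_{\R^d}fk_\alpha\dd h-\sum_{i,j}m_{ij}\int_{B_\delta}h_ih_jk_\alpha\dd h\Big|\le\eps\Lambda+\|f\|_\infty\int_{|h|>\delta}k_\alpha\dd h .
\]
Let $\alpha\to2^-$, using \eqref{eq:A} and (L), and then let $\eps\to0$.
\end{proof}

The next two propositions hold for every bounded open set $\Omega$.

\begin{proposition}\label{prop:upper}
If $v\in H^1(\R^d)$, then $\cE^\alpha(v,v)\to\int_\Omega\langle A\nabla v,\nabla v\rangle\dd x$ as $\alpha\to2^-$.
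\end{proposition}

\begin{proof}
We have $\Delta_hv=\int_0^1h\cdot\nabla v(\cdot+th)\dd t$. Since translations are continuous in $L^2$, this gives
\begin{equation}\label{eq:taylor}
\|\Delta_hv\|_{L^2(\R^d)}\le|h|\,\|\nabla v\|_{L^2(\R^d)},\qquad\|\Delta_hv-h\cdot\nabla v\|_{L^2(\R^d)}=o(|h|).
\end{equation}
The set $(\Omega-h)\setminus\Omega$ has measure at most $\|\Delta_h\one_\Omega\|_{L^1(\R^d)}$, which tends to zero with $h$. So the integral of $|\nabla v|^2$ over this set tends to zero too. Therefore
\[
f(h):=\|\Delta_hv\|^2_{L^2(\Omega\cup(\Omega-h))}=\int_\Omega(h\cdot\nabla v)^2\dd x+o(|h|^2).
\]
As $0\le f\le4\|v\|_{L^2(\R^d)}^2$, the claim follows from \eqref{eq:forms} and Lemma~\ref{lem:average} with $m_{ij}=\int_\Omega\partial_iv\,\partial_jv\dd x$.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $\alpha_n\to2^-$ and $u_n\rightharpoonup u$ in $L^2(\Omega)$. If $\ell:=\liminf_n\cE_\Omega^{\alpha_n}(u_n,u_n)$ is finite, then $u\in H^1(\Omega)$ and $\cE^A(u,u)\le\ell$.
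\end{proposition}

\begin{proof}
Fix $\Phi\in C_c^\infty(\Omega;\R^d)$, extended by zero, and $0<\delta<1\wedge\dist(\supp\Phi,\Omega^c)$. Let $|h|<\delta$, so that $\supp\Phi\subset\Omega\cap(\Omega-h)$. The inequality $a^2\ge2ab-b^2$ and a change of variables give
\begin{align*}
\|\Delta_hu_n\|^2_{L^2(\Omega\cap(\Omega-h))}
&\ge\int_{\supp\Phi}\Big(2\,(\Delta_hu_n)\,(h\cdot\Phi)-(h\cdot\Phi)^2\Big)\dd x\\
&=2\int_\Omega u_n(x)\,h\cdot\big(\Phi(x-h)-\Phi(x)\big)\dd x-\int_\Omega(h\cdot\Phi)^2\dd x .
\end{align*}
Integrate this against $k_{\alpha_n}$ over $B_\delta$. Since $|h\cdot(\Phi(x-h)-\Phi(x))|\le C|h|^2$, Fubini's theorem applies by \eqref{eq:moments}, and
\begin{equation}\label{eq:key}
\cE_\Omega^{\alpha_n}(u_n,u_n)\ge2\int_\Omega u_ng_n\dd x-\int_\Omega\int_{B_\delta}(h\cdot\Phi(x))^2k_{\alpha_n}(h)\dd h\dd x,
\end{equation}
where
\[
g_n(x)=\int_{B_\delta}h\cdot\big(\Phi(x-h)-\Phi(x)\big)k_{\alpha_n}(h)\dd h,\qquad|g_n|\le C\Lambda .
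\]
For fixed $x$, Lemma~\ref{lem:average} with $m_{ij}=-\partial_j\Phi_i(x)$ shows that $g_n(x)\to-\dv(A\Phi)(x)$. By dominated convergence, $g_n\to-\dv(A\Phi)$ strongly in $L^2(\Omega)$. The limit of the last term in \eqref{eq:key} is given by \eqref{eq:A}. As $u_n\rightharpoonup u$, we obtain
\begin{equation}\label{eq:dual}
\ell\ge-2\int_\Omega u\,\dv(A\Phi)\dd x-\int_\Omega\langle A\Phi,\Phi\rangle\dd x\qquad\text{for all }\Phi\in C_c^\infty(\Omega;\R^d).
\end{equation}
Taking $\Phi=\pm A^{-1}\Psi$, we see that $2|\int_\Omega u\dv\Psi\dd x|\le\ell+\|A^{-1}\|$ for all $\Psi\in C_c^\infty(\Omega;\R^d)$ with $\|\Psi\|_{L^2}\le1$. So $u\in H^1(\Omega)$ by the Riesz representation theorem. Now \eqref{eq:dual} reads
\[
\ell\ge\int_\Omega\big(2\langle A\Phi,\nabla u\rangle-\langle A\Phi,\Phi\rangle\big)\dd x ,
\]
and letting $\Phi\to\nabla u$ in $L^2(\Omega;\R^d)$ gives $\ell\ge\cE^A(u,u)$.
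\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mosco}]
By \eqref{eq:taylor} and $\int|h|^2\nu^\alpha(h)\dd h=1$, every $v\in H^1(\R^d)$ lies in $V_{\nu^\alpha}(\Omega|\R^d)$, and $v|_\Omega\in H_{\nu^\alpha}(\Omega)$. In particular, all domains contain $C_c^\infty(\Omega)$ and are dense in $L^2(\Omega)$. Note also that $\cE_\Omega^\alpha\le\cE^\alpha$.

\smallskip
\noindent\textbf{Limsup:} If $u\in H^1(\Omega)$, extend it to $v\in H^1(\R^d)$ by \eqref{eq:ext}. By Proposition~\ref{prop:upper}, the constant sequence $v$ works for $\cE^\alpha$, and hence $v|_\Omega$ works for $\cE^\alpha_\Omega$. If $u\notin H^1(\Omega)$, then $\cE^A(u,u)=\infty$, and any sequence in $C_c^\infty(\Omega)$ that tends to $u$ in $L^2(\Omega)$ works.

\smallskip
\noindent\textbf{Liminf:} Proposition~\ref{prop:lower} gives the inequality for $\cE^\alpha_\Omega$, and hence for $\cE^\alpha$.
\end{proof}

\begin{remark}
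(i) Taking $u_n=u$ in Proposition~\ref{prop:lower} and combining it with the upper bound, we find $\cE^\alpha_\Omega(u,u)\to\cE^A(u,u)$ for every $u\in L^2(\Omega)$ when $\partial\Omega$ is Lipschitz. This contains \eqref{eq:bbm}.

(ii) Condition (E) was used only to bound $\int_{B_1}|h|^2k_\alpha\dd h$ and to see that $A$ is invertible. The Lipschitz condition was used only in \eqref{eq:ext}.
\end{remark}

\section{Examples of kernels}\label{sec:examples}

Let $b:\mathbb S^{d-1}\to(0,\infty)$ be even, measurable, bounded and bounded away from zero. Put $\sigma=|\mathbb S^{d-1}|$ and $M=\int_{\mathbb S^{d-1}}\theta\otimes\theta\,b(\theta)\dd\theta$. In both examples $J^\alpha(x,y)=k_\alpha(y-x)$, and (E), (L) and \eqref{eq:A} are checked in polar coordinates.

\begin{example}[Singular kernels]
Take $\rho_\eps(h)=\frac{\eps}{\sigma}|h|^{\eps-d}\one_{\{|h|\le1\}}$ and
\[
k_\alpha(h)=(2-\alpha)\,b(h/|h|)\,|h|^{-d-\alpha}.
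\]
Then $\int_{B_\delta}h\otimes h\,k_\alpha\dd h=\delta^{2-\alpha}M$, so $A=M$. The choice $b=1$ corresponds to \eqref{eq:bbm}.
\end{example}

\begin{example}[Bounded kernels]
Take $\rho_\eps(h)=\frac{d+2}{\sigma\eps^{d+2}}|h|^2\one_{\{|h|\le\eps\}}$ and
\[
k_\alpha(h)=(2-\alpha)^{-d-2}\,b(h/|h|)\,\one_{\{|h|\le2-\alpha\}}.
\]
Then $A=M/(d+2)$. Here $H_{\nu^\alpha}(\Omega)=L^2(\Omega)$ for every $\alpha$, while the limit form has domain $H^1(\Omega)$.
\end{example}

\end{document}
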